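\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\calclayout
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Mo}{\mathcal M^o}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\sA}{\mathscr A}

\begin{document}
\title[Yaglom limits and the spectral gap]{Yaglom limits of subcritical superprocesses and the spectral gap of the mean semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subcritical superprocess conditioned on survival converges in total variation if its mean semigroup has a spectral gap in a weighted supremum norm. No moment condition beyond a finite mean is needed. The gap condition is optimal: it holds if and only if the convergence takes place for every admissible branching mechanism. Under an $L\log L$ condition, ergodicity alone suffices. We also decide which quasi-stationary distributions belong to the classical one-parameter family, and show that there can be others at every possible decay rate.
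\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $(Z_n)_{n\ge0}$ be a Galton--Watson process with offspring mean in $(0,1)$. The process dies out, but the law of $Z_n$ given $Z_n>0$ converges. The limit is named after Yaglom \cite{Ya}, who obtained it for offspring laws of finite variance. It was shown in \cite{HSV,Jo} that the variance assumption can be dropped. The Yaglom limit is a quasi-stationary distribution (QSD), meaning that it is preserved by the evolution conditioned on survival. All QSDs of $(Z_n)$ are described in \cite{Ma}. For continuous-state branching processes, see \cite{La,Li00}.

When the individuals move in space, the mean semigroup has to mix. Asmussen and Hering \cite{AH} treated branching Markov processes under a uniform mixing assumption. Liu, Ren, Song and Sun \cite{LRSS1} proved the corresponding result for superprocesses. Under a condition of intrinsic ultracontractivity type, recalled as (H1) below, they showed that the conditioned process converges weakly and that there is exactly one QSD for each possible decay rate. Their sequel \cite{LRSS2} gives an $L\log L$ criterion and double limit theorems under the same condition. Less restrictive motions have been handled for particle systems by moment methods. Hong and Yao \cite{HY} allow an ergodic motion and a spatially constant offspring law with moments of all orders. Collet, M\'el\'eard and San Mart\'in \cite{CMS} study birth and death processes with a real trait under hypotheses on the Feynman--Kac semigroup.

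In this paper we determine how much mixing the Yaglom theorem for superprocesses needs when, as in the classical case, no moment condition is imposed. Ergodicity turns out not to be enough. The exact requirement is a spectral gap in a weighted supremum norm.

\subsection{Main results}
Let $E$ be a Polish space and $\xi=\{(\xi_t);(\Pi_x)\}$ a Borel right process in $E$ with lifetime $\zeta$. A \emph{branching mechanism} is a function $\psi(x,z)=-\beta(x)z+\psi_0(x,z)$ with
\[
\psi_0(x,z)=\sigma(x)^2z^2+\int_{(0,\infty)}(e^{-zu}-1+zu)\,\pi(x,du),
\]
where $\beta,\sigma$ are bounded Borel functions and $\sup_x\int(u\wedge u^2)\pi(x,du)<\infty$. The \emph{mean semigroup} is
$P_tf(x)=\Pi_x[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t);t<\zeta]$.
For bounded Borel $f\ge0$, let $V_tf$ be the locally bounded non-negative solution of
\begin{equation}\label{mild}
V_tf+\int_0^tP_{t-s}[\psi_0(\cdot,V_sf)]\,ds=P_tf.
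\end{equation}
The $(\xi,\psi)$-superprocess $X$ takes values in the space $\mathcal M$ of finite measures on $E$ and satisfies
\[
\PP_\mu[e^{-X_t(f)}]=e^{-\mu(V_tf)},\qquad \PP_\mu[X_t(f)]=\mu(P_tf);
\]
see \cite[Chapters 2 and 5]{Li}. By monotone limits, $(V_t)$ extends to an order-preserving semigroup on $[0,\infty]$-valued Borel functions, and $V_tf\le P_tf$. Put $v_t=V_t(\infty\one_E)$. Then $\PP_\mu(X_t=\zero)=e^{-\mu(v_t)}$, and $v_t$ is non-increasing in $t$.

As in \cite{LRSS1}, we assume throughout that there are $\lambda<0$, a bounded Borel function $\phi>0$ and a probability measure $\nu$ such that, with $S_t:=e^{-\lambda t}P_t$,
\[
S_t\phi=\phi,\qquad \nu S_t=\nu,\qquad \nu(\phi)=1.
\]
In particular $v_t>0$. For $\mu\in\Mo:=\mathcal M\setminus\{\zero\}$ we write
\[
\bP^\mu_t=\PP_\mu(X_t\in\cdot\mid X_t\ne\zero).
\]
The further hypotheses of \cite{LRSS1} are the following.
\begin{itemize}
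\item[(H1)] The supremum of $|S_tf(x)/(\phi(x)\nu(f))-1|$ over $x\in E$ and $f\ge0$ with $0<\nu(f)<\infty$ is finite for each $t>0$ and tends to $0$ as $t\to\infty$.
\item[(H2)] $\nu(v_T)<\infty$ for some $T>0$.
\end{itemize}

Call a Borel function $W:E\to(0,\infty]$ a \emph{gap function} if $W\ge\phi$, $\nu(W)<\infty$, and there are $K,\gamma>0$ such that
\begin{equation}\label{gap}
|S_tf-\phi\,\nu(f)|\le Ke^{-\gamma t}W\qquad\text{for all $t\ge0$ and bounded Borel $f$ with $|f|\le W$.}
\end{equation}
If $W$ is a gap function, so is $cW$ for $c\ge1$. Estimates of this form follow from Lyapunov and local Doeblin conditions; see \cite{BCGM,CV,DMT}. We replace (H1) and (H2) by:
\begin{itemize}
\item[(G)] There are a gap function $W$ and $T>0$ such that $v_T\le W$.
\end{itemize}

\begin{thm}\label{T1}
If \textup{(G)} holds, there is a probability measure $\bQ_\lambda$ on $\Mo$ such that $\bP_t^\mu\to\bQ_\lambda$ in total variation as $t\to\infty$, for every $\mu\in\Mo$ with $\mu(W)<\infty$.
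\end{thm}

Our second result is a converse. Call a Borel function $h:E\to[1,\infty)$ a \emph{weight} if $\nu(h)<\infty$ and $P_th\le K_he^{-\epsilon_ht}h$ for all $t\ge0$, with constants $K_h,\epsilon_h>0$. Given $\xi$ and $\beta$, let $\Psi_h$ be the class of branching mechanisms with this $\beta$ for which $v_T/h$ is bounded for some $T>0$. The main case is $h=1$, which is a weight if $\sup\beta<0$ or if (H1) holds. The class $\Psi_1$ consists of the mechanisms with $\inf_x\PP_{\delta_x}(X_T=\zero)>0$ for some $T$.

\begin{thm}\label{T2}
Fix $\xi$, $\beta$ and a weight $h$. The following are equivalent.
\begin{enumerate}
\item For every $x\in E$ there is a gap function $W\ge h$ with $W(x)<\infty$.
\item For every $\psi\in\Psi_h$, the laws $\bP^\nu_t$ and $\bP^{\delta_x}_t$, $x\in E$, converge in total variation to a common limit.
\end{enumerate}
Suppose that these hold, and let $\mu\in\Mo$ satisfy $\mu(h)<\infty$. Then $\bP^\mu_t$ converges in total variation for every $\psi\in\Psi_h$ if and only if $\mu(W)<\infty$ for some gap function $W\ge h$.
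\end{thm}

If $E$ is countable and discrete, total variation convergence may be replaced in Theorem \ref{T2} by weak convergence to a law on $\Mo$.

The mechanisms that we construct in the absence of a gap have very large jumps. The next result explains why. Let
\[
\mathcal E=\int_E\nu(dx)\int_{(0,\infty)}u\phi(x)\log^+(u\phi(x))\,\pi(x,du)
\]
be the $L\log L$ integral used in \cite{LRSS2}.

\begin{thm}\label{T3}
Suppose that \textup{(H2)} holds, that $\mathcal E<\infty$, and that $S_tf\to\phi\,\nu(f)$ in $L^1(\nu)$ for every bounded Borel $f$. Then there is a probability measure $\bQ_\lambda$ on $\Mo$ such that $\bP^\mu_t\to\bQ_\lambda$ in total variation for every $\mu\in\Mo$ with
\begin{equation}\label{mumix}
|\mu S_t-\mu(\phi)\nu|(\phi+v_T)\xrightarrow[t\to\infty]{}0.
\end{equation}
\end{thm}

Here and below, $|m|$ is the variation measure of a signed measure $m$.

For a probability measure $\bQ$ on $\Mo$, write $\bQ\PP=\int\PP_\eta\,\bQ(d\eta)$ and
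\[
\sA_\bQ f=\int(1-e^{-\eta(f)})\,\bQ(d\eta).
\]
We call $\bQ$ a \emph{QSD with mass decay rate $r$} if $(\bQ\PP)(X_t\in B)=e^{rt}\bQ(B)$ for all $t\ge0$ and Borel $B\subset\Mo$. Every QSD has such a rate, and $r<0$ because $X_t(\phi)\to0$ in probability.

\begin{thm}\label{T4}
Suppose that \textup{(G)} holds with $W$ finite everywhere.
\begin{enumerate}
\item There is no QSD with mass decay rate $r<\lambda$. For $r\in[\lambda,0)$, the formula $\sA_{\bQ_r}=(\sA_{\bQ_\lambda})^{r/\lambda}$ defines a QSD $\bQ_r$ with mass decay rate $r$.
\item A QSD $\bQ$ with mass decay rate $r$ equals $\bQ_r$ if and only if
\begin{equation}\label{tight}
\lim_{M\to\infty}\varlimsup_{t\to\infty}(\bQ\PP)\big(X_0(W)>MX_0(\phi)\,\big|\,X_t\neq\zero\big)=0.
\end{equation}
In particular, if $W/\phi$ is bounded, the $\bQ_r$ are the only QSDs.
\item If $\mathcal E<\infty$, then $\bQ_\lambda$ is the only QSD with mass decay rate $\lambda$.
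\end{enumerate}
\end{thm}

Proposition \ref{OU} below shows that neither \eqref{tight} in part (2) nor $\mathcal E<\infty$ in part (3) can be dropped. We do not describe all the QSDs that violate \eqref{tight}. Also, Theorem \ref{T2} concerns all mechanisms at once; we give no necessary and sufficient condition for a single $\psi$.

To prove Theorem \ref{T1}, we show that the surviving population descends from one cluster born at time $t-L$, and that the law of its birthplace nearly forgets $t$ and $\mu$. Reduction to the ancestors of the survivors is a classical device, used for Yaglom limits in \cite{HY}. We also use the spine change of measure; see \cite{LPP,LRSS2}. The proof of Theorem \ref{T2} passes through the property that killing on any set of positive measure lowers the growth rate. For matrices this property is known as strong $R$-positivity \cite{Sw}. The construction of $\bQ_r$ from $\bQ_\lambda$ is taken from \cite{LRSS1}.

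\subsection{Examples}
\emph{The setting of \cite{LRSS1}.} Assume (H1) and (H2). The operators $S_t-\phi\otimes\nu$ form a semigroup. In the norm $\sup|f|/\phi$ they are bounded and tend to $0$, so $\phi$ is a gap function. Moreover $v_{T+1}\le P_1v_T\le c\phi$ for some $c\ge1$. Hence (G) holds with $W=c\phi$. Thus Theorems \ref{T1} and \ref{T4} contain both main theorems of \cite{LRSS1}, with weak convergence improved to convergence in total variation.

\emph{Arbitrary domains.} Let $\xi$ be Brownian motion killed on leaving a connected open set $E\subset\mathbb R^d$ of finite volume. For any bounded $\beta$, the operator $P_1$ is compact and self-adjoint on $L^2(E)$, its top eigenvalue is simple, and it maps $L^2(E)$ into $L^\infty(E)$. Suppose that $\lambda<0$. Then large constants are gap functions. So Theorem \ref{T1} applies to every $\psi\in\Psi_1$ and every $\mu\in\Mo$. By Lemma \ref{ric}, $\inf\sigma^2>0$ is enough for $\psi\in\Psi_1$. In contrast, (H1) requires intrinsic ultracontractivity, which fails for some bounded domains \cite{DS}.

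\emph{An ergodic motion without a Yaglom limit.} Let $E=\{0,1,2,\dots\}$ and $\beta=-1$. Let $\xi$ jump from $0$ to $n\ge1$ at rate $n^{-3}$, and from $n\ge1$ to $n-1$ at rate $1$. This chain is irreducible and positive recurrent, so $\lambda=-1$ and $\phi=1$. Started at $0$, it leaves $0$ before time $1$ and stays away until time $t$ with probability at least $ct^{-2}$ for $t\geq1$. Proposition \ref{P6} and the proof of Theorem \ref{T2} then give $\psi\in\Psi_1$ for which $\bP^{\delta_0}_t$ has no weak limit on $\Mo$. On the other hand, Theorem \ref{T3} gives convergence from every $\mu\in\Mo$ when $\psi\in\Psi_1$ and $\mathcal E<\infty$.

\emph{Super Ornstein--Uhlenbeck processes.} Let $E=\mathbb R$, $d\xi_t=-\xi_t\,dt+\sqrt2\,dB_t$ and $\beta=-1$. Then $\lambda=-1$, $\phi=1$, $\nu$ is the standard Gaussian law, and (H1) fails. The function $1+x^2$ is a gap function \cite{DMT}, so (G) holds for every $\psi\in\Psi_1$.

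\begin{prop}\label{OU}
In the last example, take $\sigma=1$ and
\[
\pi(x,du)=\one_{\{|x|\le1\}}\one_{\{u>e\}}u^{-2}(\log u)^{-3/2}du.
\]
Then for every $r\in[\lambda,0)$ there is a QSD with mass decay rate $r$ other than $\bQ_r$.
\end{prop}

\subsection*{Organization of the paper}
Section \ref{S2} derives the four theorems from Propositions \ref{P1}--\ref{P9}. These are proved in Sections \ref{S3}--\ref{S5}, and the last of these sections also contains the proof of Proposition \ref{OU}. The Appendix contains two lemmas on equation \eqref{mild}.

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{S2}
\subsection{Proofs of Theorems \ref{T1} and \ref{T3}}
Write $\psi_0(x,z)=zk(x,z)$, where
\[
k(x,z)=\sigma(x)^2z+\int u\chi(uz)\,\pi(x,du),\qquad \chi(y)=\int_0^1(1-e^{-ys})\,ds\le1\wedge y.
\]
The function $k(x,\cdot)$ is continuous, non-decreasing and concave, with $k(x,0)=0$. We extend it to $z=\infty$ by its limit. For $f:E\to[0,\infty]$ define the kernel
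\[
U^f_tg(x)=\Pi_x\Big[\exp\Big\{\int_0^t\big(\beta(\xi_u)-k(\xi_u,V_{t-u}f(\xi_u))\big)du\Big\}g(\xi_t);t<\zeta\Big].
\]
By Lemma \ref{FK},
\begin{align}
V_tf&=U^f_tf&&\text{on }\{P_tf<\infty\},\label{fk}\\
|V_tf-V_tg|&\le U^g_t|f-g|&&\text{on }\{P_t(f+g)<\infty\}.\label{lip}
\end{align}

Assume (H2), which follows from (G). For $t\ge s\ge T$ put
\[
w_t=e^{-\lambda t}v_t,\qquad a_t=\nu(w_t),\qquad U_{t,s}=e^{-\lambda(t-s)}U_{t-s}^{v_s}.
\]
Then $U_{t,s}\le S_{t-s}$, and $U_{t,s}=U_{t,u}U_{u,s}$ for $s\le u\le t$. By \eqref{fk}, $w_t=U_{t,s}w_s$ on $\{S_{t-s}w_s<\infty\}$. Also $w_t\le S_{t-s}w_s$, so $a_t$ is non-increasing. Whenever $\mu(v_t)<\infty$, define the measure $\Gamma^\mu_{t,L}$ by
\begin{equation}\label{Gam}
\Gamma^\mu_{t,L}=\frac{a_L}{\mu(w_t)}\,\mu U_{t,L}=\frac{\nu(v_L)}{\mu(v_t)}\,\mu U^{v_L}_{t-L}.
\end{equation}
Finally, when $W$ is given, let $\mathcal C_M=\{\mu\in\Mo:\mu(W)\le M\mu(\phi)\}$.

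The following four propositions are proved in Section \ref{S3}.

\begin{prop}\label{P1}
Assume \textup{(H2)}. Let $\mu\in\Mo$ satisfy $\mu(S_tv_T)<\infty$ for all large $t$. Suppose that
\begin{equation}\label{C1}
\frac{a_{t+1}}{a_t}\to1,\qquad \nu\Big(\Big|\frac{w_t}{a_t}-\phi\Big|\Big)\to0,\qquad \frac{\mu(w_t)}{a_t}\to\mu(\phi)
\end{equation}
as $t\to\infty$, and that
\begin{equation}\label{C2}
\lim_{L\to\infty}\varlimsup_{t\to\infty}\frac{|\Gamma^\mu_{t,L}-\nu|(v_{L-1})}{\nu(v_L)}=0.
\end{equation}
Then $\bP^\mu_t$ converges in total variation, and the limit does not depend on $\mu$.
\end{prop}

\begin{prop}\label{P2}
Under \textup{(G)}, we have $a_{t+1}/a_t\to1$, and $\mu(|w_t/a_t-\phi|)\to0$ whenever $\mu(W)<\infty$. Moreover $w_t\le a_t(\phi+\epsilon_tW)$ for some numbers $\epsilon_t\to0$. In particular $v_t\le2\nu(v_t)W$ for large $t$.
\end{prop}

\begin{prop}\label{P3}
Under \textup{(G)}, for every $M$,
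\[
\lim_{L\to\infty}\varlimsup_{t\to\infty}\sup_{\mu\in\mathcal C_M}|\Gamma^\mu_{t,L}-\nu|(W)=0.
\]
\end{prop}

\begin{prop}\label{P4}
Under the assumptions of Theorem \ref{T3}, \eqref{mumix} implies \eqref{C1} and \eqref{C2}.
\end{prop}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Assume (G) and $\mu(W)<\infty$. Then $\mu(S_tv_T)<\infty$ by \eqref{gap}, and Proposition \ref{P2} gives \eqref{C1}. It also gives $v_{L-1}\le3e^{-\lambda}\nu(v_L)W$ for large $L$, so \eqref{C2} follows from Proposition \ref{P3}. Proposition \ref{P1} now proves Theorem \ref{T1}. Theorem \ref{T3} follows from Propositions \ref{P1} and \ref{P4}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For a Borel set $C$ and $d\in(0,1]$, let
\[
S^{d,C}_tf(x)=\Pi_x\big[e^{\int_0^t(\beta-\lambda-d\one_C)(\xi_s)ds}f(\xi_t);t<\zeta\big],\qquad S_t^C=S_t^{1,C}.
\]
Consider the ergodicity property
\begin{equation}\label{erg}
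D_t(x):=\sup_{|f|\le\phi}|S_tf(x)-\phi(x)\nu(f)|\xrightarrow[t\to\infty]{}0,\qquad x\in E,
\end{equation}
and, for $\mu\in\Mo$ with $\mu(h)<\infty$, the property
\begin{equation}\label{rec}
\varlimsup_{t\to\infty}\frac1t\log\mu(S^C_th)<0\qquad\text{for every Borel set $C$ with $\nu(C)>0$.}
\end{equation}
The next three propositions are proved in Section \ref{S4}.

\begin{prop}\label{P5}
Statement \textup{(2)} of Theorem \ref{T2} implies \eqref{erg}.
\end{prop}

\begin{prop}\label{P6}
If $\mu(h)<\infty$ and \eqref{rec} fails for $\mu$, then there are $\psi\in\Psi_h$ and a set $C$ with $\nu(C)>0$ such that $\varliminf_{t\to\infty}\sA_{\bP^\mu_t}(\phi\one_C)=0$.
\end{prop}

\begin{prop}\label{P7}
Suppose that \eqref{erg} holds, that $\mu(h)<\infty$, and that \eqref{rec} holds for both $\mu$ and $\nu$. Then there is a gap function $W\ge h$ with $\mu(W)<\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
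If $\psi\in\Psi_h$ and $W\ge h$ is a gap function, then (G) holds for a multiple of $W$. The limit in Theorem \ref{T1} is that of $\bP^\nu_t$, so it does not depend on $W$. This proves that (1) implies (2), and the ``if'' part of the last assertion.

Now assume (2), so that \eqref{erg} holds. Let $\mu(h)<\infty$, and suppose that $\bP^\mu_t$ converges for every $\psi\in\Psi_h$. We claim that $\mu$ satisfies \eqref{rec}. If not, take $\psi$ and $C$ from Proposition \ref{P6}, put $f=\phi\one_C$, and let $\bQ$ be the limit of $\bP^\mu_t$. For each $s>0$,
\[
\sA_{\bP^\mu_{t+s}}f\ge\frac{\PP_\mu[1-e^{-X_{t+s}(f)}]}{\PP_\mu(X_t\ne\zero)}=\sA_{\bP^\mu_t}(V_sf)\xrightarrow[t\to\infty]{}\sA_\bQ(V_sf).
\]
By \eqref{erg} and Fatou's lemma, $\int\eta(S_sf)\bQ(d\eta)>0$ for large $s$. For such $s$ we have $\sA_\bQ(V_sf)>0$, which contradicts the choice of $\psi$ and $C$.

The claim applies in particular to $\nu$ and to each $\delta_x$. Proposition \ref{P7} now gives (1) and the ``only if'' part.

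If $E$ is countable and discrete, the bounded function $V_sf$ is continuous, so weak convergence suffices above. It also suffices for Proposition \ref{P5}, as noted in its proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The next two propositions are proved in Section \ref{S5}, under the assumptions of Theorem \ref{T4}. Their proofs use part (1) of that theorem.

\begin{prop}\label{P8}
For each $r\in[\lambda,0)$, $\bQ_r$ satisfies \eqref{tight}.
\end{prop}

\begin{prop}\label{P9}
A QSD with mass decay rate $r\in[\lambda,0)$ that satisfies \eqref{tight} equals $\bQ_r$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Since $a_t$ is monotone and $a_{t+1}/a_t\to1$, we have $\nu(v_{t+s})/\nu(v_t)\to e^{\lambda s}$ and $\nu(v_t)=e^{\lambda t+o(t)}$. For Borel $B\subset\Mo$, let $t\to\infty$ in
\[
(\bP^\nu_t\PP)(X_s\in B)=\bP^\nu_{t+s}(B)\,\frac{\PP_\nu(X_{t+s}\ne\zero)}{\PP_\nu(X_t\neq\zero)}.
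\]
This shows that $\bQ_\lambda$ is a QSD with rate $\lambda$.

For $r\in(\lambda,0)$ we follow \cite[Proposition 2.5]{LRSS1}. Let $\bQ_r$ be the law of the sum of $Z$ independent samples from $\bQ_\lambda$, where $Z\geq1$ is independent of them and has generating function $1-(1-z)^{r/\lambda}$. Then $\sA_{\bQ_r}=(\sA_{\bQ_\lambda})^{r/\lambda}$. Hence $\sA_{\bQ_r}(V_tf)=e^{rt}\sA_{\bQ_r}f$ for all $f$, which says that $\bQ_r$ is a QSD with rate $r$.

Let $\bQ$ be any QSD, with rate $r$. For $\eta\in\Mo$, let $\eta_n$ be its restriction to $\{W\le n\}$. Proposition \ref{P2}, applied to each $\eta_n$, gives $\varliminf_t(1-e^{-\eta(v_t)})/\nu(v_t)\ge\eta(\phi)$. By Fatou's lemma,
\[
\varliminf_{t\to\infty}\frac{e^{rt}}{\nu(v_t)}=\varliminf_{t\to\infty}\frac{\sA_\bQ v_t}{\nu(v_t)}>0.
\]
Hence $r\ge\lambda$.

(2) This is the content of Propositions \ref{P8} and \ref{P9}.

(3) By Lemma \ref{L1} below, $a_t\downarrow a_\infty>0$. Let $\bQ$ be a QSD with rate $\lambda$. Since $\sA_\bQ v_t\to0$ and $v_t$ decreases, $\eta(v_t)\to0$ for $\bQ$-a.e.\ $\eta$. For $B\subset\Mo$, the branching property gives $\PP_\eta(X_t\in B)\ge e^{-\eta(v_t)}\PP_{\eta_n}(X_t\in B)$. Theorem \ref{T1} and Proposition \ref{P2} give
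\[
e^{-\lambda t}\PP_{\eta_n}(X_t\in B)\to a_\infty\eta_n(\phi)\bQ_\lambda(B).
\]
Apply Fatou's lemma to $\bQ(B)=e^{-\lambda t}\int\PP_\eta(X_t\in B)\bQ(d\eta)$. It follows that every QSD with rate $\lambda$ dominates a positive multiple of $\bQ_\lambda$.

Let $c$ be maximal such that $\bQ\ge c\bQ_\lambda$. If $c<1$, then $(\bQ-c\bQ_\lambda)/(1-c)$ is a QSD with rate $\lambda$. It dominates a further multiple of $\bQ_\lambda$, contradicting maximality. So $\bQ=\bQ_\lambda$.
\end{proof}

\section{Proofs of Propositions \ref{P1}--\ref{P4}}\label{S3}
\subsection{Proof of Proposition \ref{P1}}
We use the canonical representation of the cumulant semigroup \cite[Chapter 2]{Li}:
\[
V_Lf(x)=\ell_L(x,f)+\int_{\Mo}(1-e^{-\eta(f)})N_L(x,d\eta)
\]
for kernels $\ell_L$ and $N_L$. If $v_L(x)<\infty$, then $\ell_L(x,\cdot)=0$ and $N_L(x,\Mo)=v_L(x)$. So when $\eta(v_L)<\infty$, the law of $X_L$ under $\PP_\eta$ is compound Poisson with intensity $\int\eta(dx)N_L(x,\cdot)$. For Borel $B\subset\Mo$ put $g_B=N_L(\cdot,B)\le v_L$. Keeping only the term with one cluster, we get
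\begin{equation}\label{onecl}
\PP_\eta(X_L\in B)\ge e^{-\eta(v_L)}\eta(g_B).
\end{equation}
Define a probability measure on $\Mo$ by $\mathbf R_L(B)=\nu(g_B)/\nu(v_L)$.

In this proof, $o(1)$ denotes a quantity that vanishes when first $t\to\infty$ and then $L\to\infty$, uniformly in $B$. Let $L>T+1$ and let $t$ be large. Put $Y=X_{t-L}$, so that $Y(v_{L-1})$ has finite mean. Define two measures by
\[
m=\mu U^{v_L}_{t-L},\qquad m^*(g)=\PP_\mu\big[e^{-Y(v_L)}Y(g)\big].
\]
By \eqref{fk}, $m(v_L)=\mu(v_t)$. By \eqref{Gam} and \eqref{C2},
\begin{equation}\label{mnu}
\frac{m(g)}{\mu(v_t)}=\frac{\nu(g)}{\nu(v_L)}+o(1)\qquad\text{uniformly in }0\le g\le v_{L-1}.
\end{equation}
For bounded $g\ge0$ and $\epsilon>0$, \eqref{lip} gives
\[
\PP_\mu\big[e^{-Y(v_L)}(1-e^{-\epsilon Y(g)})\big]\le\mu\big(V_{t-L}(v_L+\epsilon g)-V_{t-L}v_L\big)\le\epsilon\,m(g).
\]
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$, we obtain $m^*\le m$.

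We next show that $m^*$ carries almost all of $m(v_L)$. Let $p_t=\PP_\mu(X_t\ne\zero)$. By \eqref{C1}, $p_t/\mu(v_t)\to1$ and $p_{t-1}/p_t\to e^{-\lambda}$. Also by \eqref{C1}, the function $g_L=(v_{L-1}-e^{-\lambda}v_L)^+$ satisfies $\nu(g_L)/\nu(v_L)\to0$. The Markov property gives
\begin{align*}
p_{t-1}-p_t&=\PP_\mu\big[e^{-Y(v_L)}-e^{-Y(v_{L-1})}\big]\le m^*(v_{L-1}-v_L)\\
&\le(e^{-\lambda}-1)m^*(v_L)+m(g_L).
\end{align*}
Dividing by $\mu(v_t)$ and using \eqref{mnu}, we find that $(m-m^*)(v_L)/\mu(v_t)=o(1)$.

By \eqref{onecl},
\[
\PP_\mu(X_t\in B)\ge m^*(g_B)\ge m(g_B)-(m-m^*)(v_L).
\]
Since $p_t\le\mu(v_t)$, \eqref{mnu} now gives $\bP^\mu_t(B)\ge\mathbf R_L(B)-o(1)$. Applying this also to $\Mo\setminus B$, we conclude that
\[
\lim_{L\to\infty}\varlimsup_{t\to\infty}\sup_B|\bP^\mu_t(B)-\mathbf R_L(B)|=0.
\]
By the triangle inequality, $(\mathbf R_L)$ is Cauchy in total variation, and $\bP_t^\mu$ converges to its limit. The measures $\mathbf R_L$ do not involve $\mu$.\qed

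\subsection{Estimates along the spine}
Put $k_s(x)=k(x,v_s(x))$, $b_s=\nu(\phi k_s)$ and $K_0=\sup_xk(x,\|\phi\|_\infty)<\infty$. By concavity, $k(x,z)\le k(x,y)(1+z/y)$ for $y>0$. Taking $y=\epsilon\phi(x)$ gives
\begin{equation}\label{kb}
\phi k_s\le\phi\,k(\cdot,\epsilon\phi)+K_0v_s/\epsilon,\qquad0<\epsilon\le1.
\end{equation}
For $m\in\Mo$ and $\tau>0$, define a probability measure on paths of length $\tau$ by
\[
\widetilde\Pi[F]=m(\phi)^{-1}\int m(dx)\,\Pi_x\big[e^{\int_0^\tau(\beta(\xi_u)-\lambda)du}\phi(\xi_\tau)F;\tau<\zeta\big].
\]
With $I=\int_0^\tau k_{t-u}(\xi_u)du$, we have
\begin{equation}\label{spine}
mU_{t,t-\tau}g=m(\phi)\,\widetilde\Pi\Big[e^{-I}\frac g\phi(\xi_\tau)\Big],\qquad
\widetilde\Pi[I]=\frac1{m(\phi)}\int_0^\tau mS_u(\phi k_{t-u})\,du.
\end{equation}
For $m=\nu$, the last quantity equals $\int_{t-\tau}^tb_s\,ds$.

\begin{lem}\label{L1}
Assume \textup{(H2)}.
\begin{enumerate}
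\item $b_s\downarrow0$ and $a_t=e^{-o(t)}$. If $\mathcal E<\infty$, then $\int_T^\infty b_s\,ds<\infty$ and $a_\infty:=\lim_t a_t>0$.
\item Let $m\in\Mo$ satisfy $\varlimsup_tm(S_tv_T)<\infty$. If $g\ge0$ and $mS_\tau g<\infty$, then $mU_{t,t-\tau}g\to mS_\tau g$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\epsilon=e^{\lambda s/2}$ in \eqref{kb}. For $s\ge T$ this gives
\[
b_s\le\nu\big(\phi\,k(\cdot,e^{\lambda s/2}\phi)\big)+K_0a_Te^{\lambda s/2}.
\]
The right side tends to $0$. It is integrable in $s$ if $\mathcal E<\infty$, because
\[
\int_0^\infty\chi(e^{\lambda s/2}y)\,ds\le\frac2{|\lambda|}\big((1\wedge y)+\log^+y\big).
\]
Choose $c>0$ such that $p:=\nu(\phi\one_{\{w_T\ge c\phi\}})>0$. Use \eqref{spine} with $m=\nu$, $\tau=t-T$ and $g=w_T$. The event $\{w_T(\xi_\tau)\ge c\phi(\xi_\tau)\}$ has $\widetilde\Pi$-probability $p$, and Jensen's inequality on this event gives
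\[
a_t\ge cp\exp\Big\{-\frac1p\int_T^tb_s\,ds\Big\}.
\]
Both claims about $a_t$ follow.

(2) For $u\le\tau$ we have $mS_uv_{t-u}\le e^{\lambda(t-\tau-T)}m(S_{t-T}v_T)\to0$. So by \eqref{kb},
\[
\varlimsup_{t\to\infty}m(\phi)\widetilde\Pi[I]\le\int_0^\tau mS_u(\phi\,k(\cdot,\epsilon\phi))\,du,
\]
which tends to $0$ with $\epsilon$. Thus $I\to0$ in $\widetilde\Pi$-probability, and dominated convergence applies in \eqref{spine}.
\end{proof}

\subsection{Proofs of Propositions \ref{P2} and \ref{P3}}
Assume (G). By \eqref{gap}, the set $\{W<\infty\}$ is absorbing for the kernels $S_t$, and we work on this set. There \eqref{gap} extends to all Borel $f$ with $|f|\le W$. Put $\|f\|_W=\sup|f|/W$ for functions and $\|m\|_W=|m|(W)$ for signed measures. The operator norm of a kernel is also written $\|\cdot\|_W$. Enlarge $K$ so that $1\le\nu(W)\le K$ and $\|S_t\|_W\le K$ for all $t$.

The potentials $k_s$ need not be uniformly small, so $U_{s+n,s}$ need not be close to $S_n$ in norm. However, the product of two such kernels is nearly of rank one.

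\begin{lem}\label{L2}
For each $\theta>0$ there are $n\ge1$ and $s_0\ge T$ such that, with $\ell=2n$ and $g_s=U_{s+\ell,s+n}\phi\le\phi$,
\[
U_{s+\ell,s}=g_s\otimes\nu+\Theta_s,\qquad\|\Theta_s\|_W\le\theta,\qquad\nu(\phi-g_s)\le\theta,\qquad s\ge s_0.
\]
Moreover $\mu(\phi-g_s)\to0$ as $s\to\infty$ whenever $\mu(W)<\infty$.
\end{lem}

\begin{proof}
With $A=U_{s+\ell,s+n}$ and $B=U_{s+n,s}$,
\[
\Theta_s=A(S_n-\phi\otimes\nu)-A(S_n-B).
\]
The first term has norm at most $K^2e^{-\gamma n}$. The kernel $A(S_n-B)$ is non-negative. With $f_s=(S_n-B)W\le KW$, we have
\[
A(S_n-B)W\le S_nf_s\le\big(\nu(f_s)+K^2e^{-\gamma n}\big)W.
\]
For fixed $n$, Lemma \ref{L1}(2) gives $\nu(f_s)\to0$ and $\mu(\phi-g_s)\to0$. Choose first $n$ and then $s_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Take $\theta\le1/(10K)$ in Lemma \ref{L2}. For $s\ge s_0$,
\begin{equation}\label{back}
w_{s+\ell}=a_sg_s+\Theta_sw_s.
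\end{equation}
Call $s$ \emph{good} if $\|w_s\|_W\le4a_s$. If $s$ is good, then
\[
\|w_{s+\ell}\|_W\le(1+4\theta)a_s\le2a_s,\qquad a_{s+\ell}\ge(1-\theta-4K\theta)a_s\ge a_s/2,
\]
so $s+\ell$ is good. If $s$ is not good, then $\|w_{s+\ell}\|_W\le(\frac14+\theta)\|w_s\|_W\le\frac12\|w_s\|_W$.

Write $t=s+J\ell$ with $s\in[s_0,s_0+\ell)$. If $t$ is not good, then none of $s,s+\ell,\dots,t$ is good, and so
\[
a_t\le K\|w_t\|_W\le K^22^{-J}\|w_T\|_W.
\]
This is impossible for large $t$, since $a_t=e^{-o(t)}$. Hence all large times are good, and \eqref{back} gives
\begin{equation}\label{back2}
|w_{s+\ell}/a_s-g_s|\le4\theta W\qquad\text{for large }s.
\end{equation}
Integrating against $\nu$ yields $\varliminf_s a_{s+1}/a_s\ge\varliminf_s a_{s+\ell}/a_s\ge1-4K\theta$. As $\theta$ is arbitrary, $a_{s+1}/a_s\to1$. Therefore $a_{s+\ell}/a_s\to1$ for every fixed $\ell$. Now \eqref{back2} gives $\varlimsup_t\mu(|w_t/a_t-\phi|)\le4\theta\mu(W)$, and $w_t/a_t\le\phi+5\theta W$ for large $t$. Let $\theta\downarrow0$.
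\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $\mu\in\mathcal C_M$. By \eqref{kb}, $\phi k_s\le2K_0W$ for $s\ge T$. So \eqref{gap} gives
\[
\mu S_u(\phi k_s)\le\mu(\phi)\big(b_s+2K_0KMe^{-\gamma u}\big).
\]
By \eqref{spine} and Jensen's inequality,
\begin{equation}\label{entry}
\mu U_{t,t-\tau}\phi\ge c_M\mu(\phi)\quad\text{whenever }\tau b_{t-\tau}\le1,\qquad c_M:=e^{-1-2K_0KM/\gamma}.
\end{equation}
Note that $c_M$ does not depend on $\tau$.

Take $\theta$ so small that $\delta:=\theta K\max\{4,M/c_M\}\le1/4$, and let $n,\ell,s_0$ be as in Lemma \ref{L2}. Call a measure $m$ \emph{close} if $\|m-c\nu\|_W\le\delta c$ for some $c>0$. For $s\ge s_0$,
\begin{equation}\label{fwd}
mU_{s+\ell,s}=m(g_s)\nu+m\Theta_s.
\end{equation}
If $m$ is close with constant $c$, then $m(g_s)\ge c(1-\theta-\delta)\ge c/2$ and
\[
\|m\Theta_s\|_W\le\theta c(K+\delta)\le2K\theta c\le\delta\,m(g_s).
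\]
So $mU_{s+\ell,s}$ is close as well.

Fix $L\ge s_0$ and write $t=L+J\ell+\tau$ with $0\le\tau<\ell$. Apply \eqref{fwd} to $m=\mu U_{t,t-\tau}$ and $s=t-\tau-\ell$. For all large $t$, uniformly in $\mu\in\mathcal C_M$, \eqref{entry} gives
\[
m(g_s)=\mu U_{t,t-\tau-n}\phi\ge c_M\mu(\phi),
\]
while $\|m\Theta_s\|_W\le\theta KM\mu(\phi)$. Thus $\mu U_{t,t-\tau-\ell}$ is close. By induction, so is $\mu U_{t,L}$.

Write $\mu U_{t,L}=c(\nu+m')$ with $\|m'\|_W\le\delta$. For large $L$ we have $w_L\le2a_LW$, so
\[
\mu(w_t)=\mu U_{t,L}w_L=ca_L(1+\delta'),\qquad|\delta'|\le2\delta.
\]
Hence $\Gamma^\mu_{t,L}=(\nu+m')/(1+\delta')$, and $\|\Gamma^\mu_{t,L}-\nu\|_W\le2\delta(1+2K)$. Finally, $\delta\to0$ as $\theta\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{P4}}
By Lemma \ref{L1}, $a_t\downarrow a_\infty>0$. The operators $S_t$ are contractions of $L^1(\nu)$, so the assumed convergence extends to all $f\in L^1(\nu)$. Since $w_t\le S_{t-s}w_s$, we get $\varlimsup_t\nu((w_t-a_\infty\phi)^+)\le a_s-a_\infty$ for every $s\ge T$. Together with $\nu(w_t)\to a_\infty$, this shows that $w_t\to a_\infty\phi$ in $L^1(\nu)$. The first two limits in \eqref{C1} follow.

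Let $\Delta(t)$ be the left side of \eqref{mumix}, and put $m=\mu U_{t,L}$. For fixed $\tau$,
\[
\mu(\phi)-m(\phi)\le\big(\mu(\phi)-\mu U_{t,t-\tau}\phi\big)+\mu S_\tau(\phi-U_{t-\tau,L}\phi).
\]
The first term tends to $0$ as $t\to\infty$, by Lemma \ref{L1}(2). By \eqref{spine}, the second is at most $\Delta(\tau)+\mu(\phi)\int_L^\infty b_s\,ds$. Letting $\tau\to\infty$, we obtain $\mu(\phi)-m(\phi)=o(1)$, with $o(1)$ as in the proof of Proposition \ref{P1}.

Decompose $m-\mu(\phi)\nu=m_+-m_-$ into its positive and negative parts. Since $m\le\mu S_{t-L}$, we have $m_+(\phi+v_T)\le\Delta(t-L)$. Hence $m_+(w_{L-1})=o(1)$ and $m_-(\phi)=o(1)$. Since $m_-\le\mu(\phi)\nu$,
\[
m_-(w_{L-1})\le a_\infty m_-(\phi)+\mu(\phi)\,\nu(|w_{L-1}-a_\infty\phi|)=o(1).
\]
Thus $|m-\mu(\phi)\nu|(w_{L-1})=o(1)$. As $w_L\le e^{-\lambda}w_{L-1}$, it follows that $\mu(w_t)=m(w_L)=\mu(\phi)a_L+o(1)$. This gives the last limit in \eqref{C1}. It also gives $|\Gamma^\mu_{t,L}-\nu|(w_{L-1})=o(1)$, which is \eqref{C2}.\qed

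\section{Proofs of Propositions \ref{P5}--\ref{P7}}\label{S4}
By Lemma \ref{ric}, every mechanism with $\sigma^2=1/h$ belongs to $\Psi_h$, and it satisfies $v_t\le\mathrm{const}\cdot e^{-\epsilon_ht}h$ for $t\ge1$. We will also use the Duhamel formulas
\begin{equation}\label{duh}
S_t=S_t^{d,C}+d\int_0^tS^{d,C}_u\one_CS_{t-u}\,du=S^{d,C}_t+d\int_0^tS_{t-u}\one_CS_u^{d,C}\,du.
\end{equation}

\subsection{Proof of Proposition \ref{P5}}
Take $\psi_0(x,z)=z^2/h(x)$. Let $\bQ$ be the common limit, and let $\mu$ be $\nu$ or some $\delta_x$. Since $k(\cdot,V_s\phi)\le e^{\lambda s}\|\phi\|_\infty$, \eqref{fk} gives
\[
v_t\ge V_t\phi\ge e^{-\|\phi\|_\infty/|\lambda|}e^{\lambda t}\phi.
\]
Hence $\PP_\mu(X_t\ne\zero)\ge c_\mu e^{\lambda t}$ for some $c_\mu>0$. The second moment formula \cite[Chapter 2]{Li} and the bound $\phi^2/h\le\|\phi\|_\infty\phi$ give
\[
\PP_\mu[X_t(\phi)^2]=e^{2\lambda t}\mu(\phi)^2+2\int_0^te^{2\lambda s}\mu P_{t-s}(\phi^2/h)\,ds=O(e^{\lambda t}).
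\]
So $\eta(\phi)$ has bounded second moments under the laws $\bP^\mu_t$. Convergence in total variation therefore implies that, uniformly in $|f|\le\phi$,
\[
\frac{\mu S_tf}{\mu(\phi)}=\frac{\int\eta(f)\bP^\mu_t(d\eta)}{\int\eta(\phi)\bP^\mu_t(d\eta)}\xrightarrow[t\to\infty]{}\frac{\int\eta(f)\bQ(d\eta)}{\int\eta(\phi)\bQ(d\eta)}.
\]
Taking $\mu=\nu$ identifies the limit as $\nu(f)$. Taking $\mu=\delta_x$ gives \eqref{erg}.

If $E$ is countable and discrete, weak convergence gives this limit for each fixed $f$, and Scheff\'e's lemma gives the uniformity.\qed

\subsection{Proof of Proposition \ref{P6}}
Let $C$ be a set for which \eqref{rec} fails. It also fails for every subset of $C$ of positive measure. So we may assume that $h\le M$ and $\phi\ge1/M$ on $C$, for some $M$.

We first claim that for each $d\in(0,1]$,
\begin{equation}\label{ratio}
\varliminf_{t\to\infty}\frac{\mu S^{d,C}_t(\phi\one_C)}{\mu S^{d,C}_th}=0.
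\end{equation}
Suppose instead that the ratio is at least $c>0$ for large $t$. By \eqref{duh}, the function $F(t)=\mu S_t^{d,C}\phi$ is absolutely continuous, and for almost every large $t$,
\[
F'(t)=-d\,\mu S^{d,C}_t(\phi\one_C)\le-dc\,\mu S^{d,C}_th\le-dcF(t)/\|\phi\|_\infty.
\]
So $F$ decays exponentially. Then so does $\mu S^C_th\le\mu S^{d,C}_th\le F(t)/c$, contrary to the choice of $C$. This proves \eqref{ratio}.

We now take
\[
\sigma^2=1/h,\qquad\pi(x,\cdot)=\one_C(x)\sum_{i\ge1}2^{-i}u_i^{-1}\delta_{u_i},
\]
for an increasing sequence $(u_i)$ to be chosen. This mechanism lies in $\Psi_h$, and
\[
k(x,z)=z/h(x)+\one_C(x)\sum_{i\ge1}2^{-i}\chi(u_iz).
\]
Put $d_j=\sum_{i\ge j}2^{-i}$. The idea is that, up to a suitable time $t_j$, the jumps of size $u_j$ and larger act as killing at rate $d_j$ on $C$.

Suppose that $u_1,\dots,u_{j-1}$ have been chosen. The estimates below hold whatever the later terms are. With $B_j=1+M\sum_{i<j}u_i$, we have $k(x,z)\le B_jz/h(x)+d_j\one_C(x)$. Since $V_sh\le K_he^{-\epsilon_hs}h$, \eqref{fk} gives
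\begin{equation}\label{low}
v_t\ge V_th\ge c_je^{\lambda t}S^{d_j,C}_th,\qquad c_j:=e^{-B_jK_h/\epsilon_h}.
\end{equation}
By \eqref{ratio}, we can choose $t_j\ge j$ and then $\theta_j\in(0,1]$ such that $g_j=\phi\one_C+\theta_j\phi$ satisfies
\begin{equation}\label{choice}
\mu S^{d_j,C}_{t_j}g_j\le\frac{c_j}j\,\mu S_{t_j}^{d_j,C}h.
\end{equation}
We have $k(\cdot,V_s(\theta_j\phi))\le\|\phi\|_\infty+1$. So by \eqref{fk}, on $C$ and for $s\le t_j$,
\[
V_sg_j\ge V_s(\theta_j\phi)\ge z_j:=\theta_jM^{-1}e^{-(|\lambda|+\|\phi\|_\infty+1)t_j}.
\]
Now choose $u_j$, larger than the earlier terms, such that $\chi(u_jz_j)\ge1-1/t_j$. Then $k(\cdot,V_sg_j)\ge(d_j-1/t_j)\one_C$ for $s\le t_j$. By \eqref{fk},
\[
V_{t_j}g_j\le e^{1+\lambda t_j}S^{d_j,C}_{t_j}g_j.
\]
Combining this with \eqref{low} and \eqref{choice}, we get $\mu(V_{t_j}(\phi\one_C))\le(e/j)\mu(v_{t_j})$ for all $j$. Since $\mu(v_t)\to0$,
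\[
\sA_{\bP^\mu_{t_j}}(\phi\one_C)=\frac{1-e^{-\mu(V_{t_j}(\phi\one_C))}}{1-e^{-\mu(v_{t_j})}}\xrightarrow[j\to\infty]{}0.
\]
This proves the proposition.\qed

\subsection{Proof of Proposition \ref{P7}}
Put $m=\mu+\nu$. In this proof $K_1,K_2,\dots$ are finite constants.

\emph{Step 1: the decay in \eqref{rec} is uniform over large sets.} We claim that there are $\delta\in(0,1)$, $\gamma>0$ and $K_1$ such that
\begin{equation}\label{unif}
m(S^C_th)\le K_1e^{-2\gamma t}\qquad\text{for all $t\ge0$ and all $C$ with $\nu(E\setminus C)\le\delta$.}
\end{equation}
Otherwise there are sets $C_n$ and times $t_n$, $n\geq1$, with $\nu(E\setminus C_n)\le2^{-n-1}$ and $m(S^{C_n}_{t_n}h)>ne^{-t_n/n}$. The set $C=\bigcap_nC_n$ has $\nu(C)\ge1/2$, and $m(S^C_{t_n}h)>ne^{-t_n/n}$ for all $n$. This contradicts \eqref{rec}, because $m(S^C_th)$ is locally bounded in $t$.

Define
\[
W_C=h+H_C,\qquad H_C=\int_0^\infty e^{\gamma u}S^C_uh\,du.
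\]
Then $m(W_C)\le K_2$ for all $C$ as in \eqref{unif}. Clearly $S^C_tH_C\le e^{-\gamma t}H_C$. We also have $S^C_th\le K_3h$ for $t\le1$, and hence $S_t^Ch\le K_3\int_{t-1}^tS_u^Ch\,du$ for $t\ge1$. Together these give
\begin{equation}\label{drift}
S^C_tW_C\le K_4e^{-\gamma t}W_C,\qquad t\ge0.
\end{equation}

\emph{Step 2: a set $C$ on which $W_C$ is bounded.} The function $D_t(x)$ in \eqref{erg} is Borel in $x$ and non-increasing in $t$. By Egorov's theorem there is a set $C_0$ with
\[
\nu(E\setminus C_0)\le\delta/2,\qquad\inf_{C_0}\phi>0,\qquad\bar D_t:=\sup_{C_0}D_t\xrightarrow[t\to\infty]{}0.
\]
Put $M=2K_2/\delta$ and $C_{n+1}=C_0\cap\{W_{C_n}\le M\}$ for $n\ge0$. Since $W_C$ increases when $C$ shrinks, the sets $C_n$ decrease. By Markov's inequality and induction, $\nu(E\setminus C_n)\le\delta$. Let $C=\bigcap_nC_n$. Then $\nu(E\setminus C)\le\delta$ and $W_{C_n}\uparrow W_C$. So $W:=W_C$ satisfies $m(W)<\infty$, and $W\le M$ on $C$.

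\emph{Step 3: the gap.} We use a first entrance and last exit decomposition, as in the theory of geometric ergodicity \cite{MT}. Let $f$ be bounded with $|f|\le W$, and put $f_u=\one_CS^C_uf$. By \eqref{drift} and Step 2, $|f_u|\le K_5e^{-\gamma u}\phi$. The second formula in \eqref{duh} reads
\[
S_tf=S^C_tf+\int_0^tS_{t-u}f_u\,du.
\]
Integrating against $\nu$ and letting $t\to\infty$ gives $\nu(f)=\int_0^\infty\nu(f_u)\,du$. Therefore, on $C$,
\[
|S_tf-\phi\,\nu(f)|\le K_6e^{-\gamma t}+K_5\int_0^te^{-\gamma u}\bar D_{t-u}\,du=:\epsilon(t).
\]
The function $\epsilon(t)$ is bounded and tends to $0$.

Next apply the first formula in \eqref{duh} to $f-\phi\,\nu(f)$. Since $\one_C\le W$ and $\phi\le\|\phi\|_\infty W$, \eqref{drift} yields
\[
|S_tf-\phi\,\nu(f)|\le K_7\Big(e^{-\gamma t}+\int_0^te^{-\gamma u}\epsilon(t-u)\,du\Big)W\qquad\text{on }E.
\]
So the operators $S_t-\phi\otimes\nu$, acting on bounded functions with the norm $\|\cdot\|_W$, are uniformly bounded and tend to $0$. They form a semigroup, so the decay is exponential. Hence $(1\vee\|\phi\|_\infty)W$ is the required gap function.\qed

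\section{Proofs of Propositions \ref{P8}, \ref{P9} and \ref{OU}}\label{S5}
Write $\sA_\lambda=\sA_{\bQ_\lambda}$. By Theorem \ref{T1},
\begin{equation}\label{Alim}
\sA_\lambda f=\lim_{t\to\infty}\frac{\nu(V_tf)}{\nu(v_t)}\qquad\text{for all Borel }f:E\to[0,\infty].
\end{equation}
For a QSD $\bQ$ with rate $r$, the conditional probability in \eqref{tight} equals
\[
q(t,M):=e^{-rt}\int_{\Mo\setminus\mathcal C_M}(1-e^{-\eta(v_t)})\,\bQ(d\eta).
\]

\subsection{Proof of Proposition \ref{P8}}
For $\theta>0$, \eqref{lip} and \eqref{Gam} give
\[
\nu(V_u(\theta W))\le\nu(V_u(v_L+\theta W))\le\nu(v_{u+L})\Big(1+\frac{\theta\,\Gamma^\nu_{u+L,L}(W)}{\nu(v_L)}\Big).
\]
Divide by $\nu(v_u)$ and let $u\to\infty$. By \eqref{Alim} and Proposition \ref{P3}, for all large $L$ and all $\theta>0$,
\begin{equation}\label{AW}
\sA_\lambda(\theta W)\le e^{\lambda L}\big(1+2\theta\nu(W)/\nu(v_L)\big).
\end{equation}
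Put $\theta_t=2\nu(v_t)/M$. By Proposition \ref{P2}, for large $t$ we have $\eta(v_t)\le\theta_t\eta(W)$ for all $\eta\notin\mathcal C_M$. So for $\bQ=\bQ_r$,
\[
q(t,M)\le\big(e^{-\lambda t}\sA_\lambda(\theta_tW)\big)^{r/\lambda}.
\]
Apply \eqref{AW} with $L=t+s$, let $t\to\infty$, and then let $s\to\infty$. This gives
\[
\varlimsup_{t\to\infty}q(t,M)\le(4\nu(W)/M)^{r/\lambda},
\]
which tends to $0$ as $M\to\infty$.\qed

\subsection{Proof of Proposition \ref{P9}}
Let $f$ be bounded with $\inf f>0$, and define $s\geq0$ by $\sA_\lambda f=e^{\lambda s}$. Such functions determine laws on $\mathcal M$, so it suffices to show that $\sA_\bQ f=e^{rs}$.

For large $L$ we have $V_Lf\le v_L\le2\nu(v_L)W$. So by \eqref{gap},
\[
V_{L+n}f\le P_nV_Lf\le e^{\lambda n}\big(\nu(V_Lf)\phi+2Ke^{-\gamma n}\nu(v_L)W\big).
\]
Divide by $\nu(v_{L+n})$, let $L\to\infty$, and then let $n\to\infty$. By \eqref{Alim}, the positive part of $V_Lf/\nu(v_L)-e^{\lambda s}\phi$ tends to $0$ in $L^1(\nu)$. The $\nu$-integral of this difference also tends to $0$, so the difference itself tends to $0$ in $L^1(\nu)$. By Proposition \ref{P2}, $v_{L+s}/\nu(v_L)\to e^{\lambda s}\phi$ in $L^1(\nu)$ as well. Therefore $g_L:=|V_Lf-v_{L+s}|$ satisfies
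\[
\nu(g_L)/\nu(v_L)\to0,\qquad g_L\le v_L\le2\nu(v_L)W.
\]
For $\eta\in\mathcal C_M$, \eqref{lip} and \eqref{Gam} give
\[
\Big|\frac{\eta(V_tf)}{\eta(v_{t+s})}-1\Big|\le\frac{\Gamma^\eta_{t+s,L+s}(g_L)}{\nu(v_{L+s})}\le\frac{\nu(g_L)+2\nu(v_L)\,|\Gamma^\eta_{t+s,L+s}-\nu|(W)}{\nu(v_{L+s})}.
\]
The left side does not depend on $L$. By Proposition \ref{P3}, its supremum $\epsilon(t,M)$ over $\mathcal C_M$ tends to $0$ as $t\to\infty$.

We now compare $\sA_\bQ(V_tf)$ with $\sA_\bQ v_{t+s}$. On $\mathcal C_M$ we use the concavity of $1-e^{-y}$. Outside $\mathcal C_M$ we use that both $V_tf$ and $v_{t+s}$ are at most $v_t$. This gives
\[
|\sA_\bQ f-e^{rs}|=e^{-rt}|\sA_\bQ(V_tf)-\sA_\bQ v_{t+s}|\le\epsilon(t,M)e^{rs}+q(t,M).
\]
Let $t\to\infty$ and then $M\to\infty$, and use \eqref{tight}.\qed

\subsection{Proof of Proposition \ref{OU}}
The model is invariant under $x\mapsto-x$, and hence so are $\bQ_\lambda$ and $\bQ_r$. We construct a QSD that is not, from an entrance law whose mass arrives from $+\infty$. Below, $c$ and $c'$ are positive constants that may change from line to line. Put $C=[-1,1]$. Then $k(x,z)\le z+2\cdot\one_C(x)$, and
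\[
k(x,z)\ge c\,(\log(1/z))^{-1/2}\qquad\text{for $x\in C$ and $0<z\le1/e$.}
\]

We first bound $a_t$. By Lemma \ref{ric}, $v_t$ is bounded, so \eqref{mild} gives $a_t'=-\nu(k_tw_t)$ almost everywhere. By Proposition \ref{P2} and Lemma \ref{L1}, for large $t$ there is a subset of $C$ of $\nu$-measure at least $\nu(C)/2$ on which $w_t\ge a_t/2\ge e^{-t}$. Hence $a_t'\le-ct^{-1/2}a_t$ for almost every large $t$, and
\begin{equation}\label{fast}
a_t\le c'e^{-c\sqrt t}\qquad\text{for large }t.
\end{equation}

For $t\in\mathbb R$, let $\rho_t$ be $e^{-t}$ times the Gaussian law with mean $e^{-t}$ and variance $1$. Then $\rho_sP_{t-s}=\rho_t$ for $s\le t$. So for bounded $f\ge0$, the quantity $\rho_s(V_{t-s}f)$ decreases as $s\downarrow-\infty$, to a limit $\Lambda_tf\le\rho_t(f)$. Clearly $\Lambda_{t+u}=\Lambda_tV_u$, and \eqref{lip} gives $|\Lambda_tf-\Lambda_tg|\le\rho_t(|f-g|)$.

By \cite[Lemma A.4]{LRSS1}, a pointwise limit of log-Laplace functionals on bounded non-negative Borel functions is the log-Laplace functional of a law on $\mathcal M$, provided it is continuous along decreasing sequences. So there are laws $\mathbf K_t$ with $\int e^{-\eta(f)}\mathbf K_t(d\eta)=e^{-\Lambda_tf}$. They depend measurably on $t$, and $(\mathbf K_t\PP)(X_u\in\cdot)=\mathbf K_{t+u}$. By Proposition \ref{P2} and \eqref{fast},
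\begin{equation}\label{Kt}
\mathbf K_t(\Mo)\le1\wedge\rho_0(v_t)\le c'e^{-t-c\sqrt t},\qquad t\ge0.
\end{equation}
Therefore, for each $r\in[-1,0)$,
\[
\mathbf K(B)=\int_{\mathbb R}e^{-rt}\mathbf K_t(B)\,dt,\qquad B\subset\Mo,
\]
defines a finite measure. It satisfies $\int\PP_\eta(X_u\in B)\mathbf K(d\eta)=e^{ru}\mathbf K(B)$. It remains to show that $\mathbf K$ is not symmetric. In particular it is then non-zero, and its normalization is the required QSD.

Let $R=e^n/2$, $f_n=e^{-n}\one_{(R,\infty)}$ and $\check f_n(x)=f_n(-x)$. Let $(Y_u)$ be the Ornstein--Uhlenbeck process whose marginal at time $u$ is Gaussian with mean $e^{-u}$ and variance $1$. Since $V_uf_n\le e^{-u}$, \eqref{fk} shows that for $t\in[-n-1,-n]$, $s<t$ and large $n$,
\begin{align*}
\rho_s(V_{t-s}f_n)&\ge e^{-1}\,\mathbb E\big[e^{-2\int_s^t\one_C(Y_u)du};Y_t>R\big]\\
&\ge e^{-1}\Big(\mathbb P(Y_t>R)-2\int_{-\infty}^t\mathbb P(Y_u\le1)\,du\Big)\ge\frac1{2e}.
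\end{align*}
Hence $\int(1-e^{-\eta(f_n)})\mathbf K(d\eta)\ge ce^{-n}$.

On the other hand,
\[
\Lambda_t\check f_n\le\rho_t(\check f_n)\le e^{-t}\exp\{-R^2/2-e^{-2t}/2\}.
\]
For $t\le0$ we use this bound. For $t\ge0$ we use its geometric mean with \eqref{Kt}. This gives $\int(1-e^{-\eta(\check f_n)})\mathbf K(d\eta)\le c'e^{-R^2/4}$. For large $n$ the two integrals differ, so $\mathbf K$ is not symmetric.\qed

\appendix
\section{}
\subsection{The Feynman--Kac representation}
\begin{lem}\label{FK}
Relations \eqref{fk} and \eqref{lip} hold for all Borel $f,g:E\to[0,\infty]$.
\end{lem}

\begin{proof}
Let $f$ be bounded. Both $V_tf$ and $U^f_tf$ are locally bounded solutions of the linear equation
\[
y_t+\int_0^tP_{t-s}[k(\cdot,V_sf)y_s]\,ds=P_tf,
\]
whose potential is locally bounded. They agree by Gronwall's lemma. For general $f$, apply this to $f\wedge n$. The integrals of the potentials converge by monotone convergence. Dominated convergence then gives \eqref{fk} wherever $P_tf<\infty$.

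The kernel $U^f_t$ decreases as $f$ increases. Hence, on $\{P_t(f+g)<\infty\}$,
\begin{align*}
V_tf&\le V_t(f\vee g)\le U^g_t(f\vee g)=V_tg+U^g_t(f-g)^+,\\
V_tf&\ge V_t(f\wedge g)\ge U^g_t(f\wedge g)=V_tg-U^g_t(g-f)^+.
\end{align*}
This proves \eqref{lip}.
\end{proof}

\subsection{A bound on the survival probability}
\begin{lem}\label{ric}
Let $h:E\to(0,\infty)$ be Borel. If $\psi_0(x,z)\ge z^2/h(x)$ for all $x$ and $z$, then $v_t\le t^{-2}\int_0^tP_sh\,ds$ for $t>0$.
\end{lem}

\begin{proof}
Let $f\ge0$ be bounded and $y_s=V_sf$. By \eqref{mild}, the function $s\mapsto P_{t-s}y_s(x)$ is absolutely continuous on $[0,t]$, with derivative $-P_{t-s}[\psi_0(\cdot,y_s)](x)$. Since $2sy-s^2y^2/h\le h$ for all $y$,
\[
t^2y_t=\int_0^tP_{t-s}\big[2sy_s-s^2\psi_0(\cdot,y_s)\big]ds\le\int_0^tP_{t-s}h\,ds.
\]
Let $f\uparrow\infty$.
\end{proof}

\end{document}
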